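\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}} \newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}} \newcommand{\bJ}{\mathbf{J}}
\newcommand{\pp}{\mathbf{p}} \newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}} \newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newtheorem{theo}{Theorem} \newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition} \newtheorem{prope}{Property}
\theoremstyle{remark} \newtheorem*{rema}{Remark}

\begin{document}
\title{A Short Proof of the PPAD-Completeness of Arrow-Debreu Equilibria\\
in Markets with Additively Separable Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Dai, Du and Teng that approximating an
Arrow-Debreu equilibrium is PPAD-complete for sparse markets with additively separable,
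piecewise-linear and concave utilities. The reduction starts from a two-player game and
simulates no gates: the excess demands of the market are, up to scaling and slack, the
rows of a complementarity system for the game. Every trader owns one good and wants two,
and the only nonzero slopes are $1$, $3$ and $9$. A proof of membership in PPAD is included.
\end{abstract}

\section{Introduction}

In an exchange market, traders arrive with endowments of divisible goods, sell them at the
posted prices, and use the proceeds to buy the bundles they like best. The prices form an
equilibrium if the demand for each good matches its supply. Arrow and Debreu \cite{AD}
showed that equilibria exist under mild assumptions. How hard they are to find depends on
the utilities.

Linear utilities are tractable. The natural next class consists of the \emph{additively
separable} utilities
$$u(x_1,\dots,x_g)=r_1(x_1)+\dots+r_g(x_g)$$
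in which each $r_j$ is piecewise linear and concave (PLC). Answering a question of Vazirani,
Chen, Dai, Du and Teng \cite{CDDT} proved that the problem is PPAD-complete for this class.
Their theorem holds for inverse-polynomial approximation, when each $r_j$ has at most two
pieces, the slopes are bounded, and every trader deals in a bounded number of goods.

\subsection{Our Contribution}

We reprove this theorem, with all of its restrictions, by a direct argument.
The Nash equilibria of a two-player game can be read off the solutions of a system
\begin{equation}\label{lcp}
z_i\ge 0,\qquad (\bC\zz)_i\ge 1,\qquad z_i>0\ \Longrightarrow\ (\bC\zz)_i=1,
\end{equation}
where $\bC$ is a positive matrix with unit diagonal. Our market has a good $G_0$ that serves
as money, and for each variable $z_i$ a good $G_i$ with price $p_i=3-z_i$. Each off-diagonal
entry $C_{i,j}$ becomes a \emph{buyer}, who takes $C_{i,j}$ units of $G_j$ and spends the rest
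of her money on $G_i$. Each $G_i$ has a \emph{seller}, who keeps a reserve and releases some
amount $s_i\ge 0$ of it only when the price reaches $3$. Adding up the purchases of $G_i$ gives
$$p_i\cdot\big(\text{excess demand for $G_i$}+s_i\big)=(\bC\zz)_i-1,$$
so market clearing yields (\ref{lcp}). Besides this identity, the only thing to prove about the
market is that $p_i\in(1,3]$ for all $i\ge 1$.

Earlier proofs take one of two routes. The proof in \cite{CDDT} builds a price-regulating
market, perturbs it with three more families of traders whose endowments live on the scales
$n^{-4}$, $n^{-5}$ and $n^{-12}$, and shows that their side effects cancel in pairs. The
recent proofs \cite{DFHM24,DFHM26,GHT}, which are the simplest we know of, simulate a circuit.
They must build and verify a gadget for each type of gate, amplify price gaps to obtain the
{\sc Purify} gate, and treat the cases in which a trader runs out of money or a price is nearly
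zero. None of these steps occurs below. We assume no more than \cite{CDDT} does, namely the
hardness of two-player Nash equilibria. The circuit reductions do achieve hardness for constant
error, which goes beyond the theorem of \cite{CDDT} and which we do not claim.

As a by-product, the sparsity bound $23$ of \cite{CDDT} drops to $2$. With sparsity $1$, the
traders would behave exactly as in a linear market.

\subsection{Related Work}

\subsubsection{Algorithms and Membership in PPAD}

Equilibria can be found in polynomial time for linear utilities (see, e.g., Jain \cite{Jain}),
and for PLC utilities when the number of goods is fixed \cite{DK}. For separable PLC markets
under Maxfield's connectivity condition \cite{Max}, membership of the approximate problem in
PPAD is sketched in \cite{CDDT}. Vazirani and Yannakakis \cite{VY} proved it for exact
equilibria. Garg, Mehta, Sohoni and Vazirani \cite{GMSV} gave a pivoting proof that extends
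the method of Eaves \cite{Eaves}, and Filos-Ratsikas, Hansen, H{\o}gh and Hollender \cite{FHHH}
gave a proof through the piecewise-linear fixed points of Etessami and Yannakakis \cite{EY}.
Appendix \ref{app} follows the last approach, using the variables and complementarity conditions
of \cite{GMSV} and the familiar device of bounding prices along the economy graph. It is there
to make the proof complete, and we claim no new idea in it.

\subsubsection{The Hardness of Market Equilibria}

Price-regulating markets were carried over to Fisher's model by Chen and Teng \cite{CT} and by
Vazirani and Yannakakis \cite{VY}, and to non-monotone utilities by Chen, Paparas and Yannakakis
\cite{CPY}. Rubinstein \cite{Rub} obtained hardness for a small constant error. Deligkas,
Fearnley, Hollender and Melissourgos \cite{DFHM24,DFHM26} reduced from their {\sc Pure-Circuit}
problem \cite{Pure} and reached every error below $1/11$ and then $1/9$. Goldberg, Hollender and
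Tyrovolas \cite{GHT} raised this to $1/3$ for Fisher markets. These three constructions use
pieces of slope zero, so as stated they are not bounded in the sense of \cite{CDDT}.

We borrow several ingredients. The trader who buys a fixed amount of one good and spends the
remainder on another is the \emph{inverter} of \cite{DFHM24,DFHM26,GHT}. The same papers make
these fixed amounts add up to the same total on every good, and \cite{DFHM24} caps prices by
means of a reference good. Slopes in geometric progression, which fix a trader's preferences
once prices are confined to an interval, come from \cite{CDDT}. Writing a game as a
complementarity system is classical \cite{LH}. Papadimitriou and Peng \cite{PP} reduced games to
systems of the form (\ref{lcp}) in their study of public goods, and Codenotti, Saberi,
Varadarajan and Ye \cite{CSVY} embedded a complementarity system in a market with (non-separable)
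Leontief utilities. What we add is the observation that inverters can be kept in a range where
their spending is exactly linear in the prices, so that one inverter per matrix entry, together
with the sellers, implements (\ref{lcp}).

\section{Preliminaries}

\subsection{Nash Equilibria in Two-Player Games}

Let $[n]=\{1,\dots,n\}$. All vectors are columns. A game is a pair $(\bA,\bB)$ of rational
matrices in $[-1,1]^{n\times n}$.

\begin{defi}[Well-Supported Nash Equilibria]
Probability vectors $\xx,\yy\in\mathbb{R}^n$ form an $\epsilon$-well-supported Nash equilibrium
of $(\bA,\bB)$ if, for all $i,j\in[n]$,
$$x_i>0\ \Longrightarrow\ (\bA\yy)_j-(\bA\yy)_i\le\epsilon
\qquad\text{and}\qquad
y_i>0\ \Longrightarrow\ (\bB^T\xx)_j-(\bB^T\xx)_i\le\epsilon.$$
\end{defi}

We write {\sc Bimatrix} for the problem of finding such a pair with $\epsilon=n^{-6}$.

\begin{theo}[Chen-Deng-Teng \cite{CDTsparse,CDT}]\label{nash}
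{\sc Bimatrix} is \emph{PPAD}-complete.
\end{theo}

This is true even for sparse games, and \cite{CDDT} relies on that stronger form. We do not need it.

\subsection{Markets with Separable PLC Utilities}

A market $\calM$ has $g$ goods $G_j$ and $m$ traders $T_i$. Trader $T_i$ has an endowment
$\ww_i\in\mathbb{R}_+^g$ and a utility $u_i(\xx)=\sum_j r_{i,j}(x_j)$. Each
$r_{i,j}:\mathbb{R}_+\to\mathbb{R}_+$ is continuous, concave and nondecreasing, vanishes at $0$,
and has finitely many linear pieces. Endowments, slopes and breakpoints are rational and are
listed in the input. We say that $T_i$ \emph{owns} $G_j$ if $w_{i,j}>0$, and \emph{wants} $G_j$
if $r_{i,j}$ is not identically zero.

At a nonzero price vector $\pp\in\mathbb{R}_+^g$, the \emph{income} of $T_i$ is $\ww_i\cdot\pp$.
A bundle is \emph{optimal} for her if it maximizes $u_i$ among the bundles that cost at most her
income. Scaling $\pp$ does not change the optimal bundles, so we may normalize prices as we like.

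\begin{defi}[$\epsilon$-Approximate Market Equilibrium]
A price vector $\pp$ is an $\epsilon$-approximate equilibrium if the traders have optimal bundles
$\xx_1,\dots,\xx_m$ such that, for every good $G_j$,
$$\Big|\sum_i x_{i,j}-\sum_i w_{i,j}\Big|\le\epsilon\sum_i w_{i,j}.$$
It is an \emph{exact} equilibrium if this holds with $\epsilon=0$.
\end{defi}

\begin{defi}[Restricted Markets]
A market is \emph{$2$-linear} if every $r_{i,j}$ has at most two pieces. It is
\emph{$\alpha$-bounded} if every $r_{i,j}$ is identically zero or has all of its slopes in
$[1,\alpha]$. It is \emph{$t$-sparse} if every trader owns at most $t$ goods and wants at most
$t$ goods.
\end{defi}

\begin{defi}[Economy Graphs]
The \emph{economy graph} of an $\alpha$-bounded market has the traders as vertices, with an edge
from $T$ to $T'\ne T$ when $T$ owns a good that $T'$ wants. The market is \emph{strongly
connected} if this graph is.
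\end{defi}

The next statement is known \cite{VY}. We prove it in Appendix \ref{app}.

\begin{theo}\label{member}
Fix $\alpha\ge 1$. Every strongly connected $\alpha$-bounded market has a rational exact
equilibrium of polynomial bit length, and finding one is in \emph{PPAD}.
\end{theo}

\subsection{The Sparse Market Equilibrium Problem}

Following \cite{CDDT}, we define {\sc Sparse Market} as follows.
\begin{quote}
Given a strongly connected, $2$-linear, $27$-bounded and $23$-sparse market with $g$ goods, find
a $g^{-13}$-approximate equilibrium.
\end{quote}
A proposed price vector can be checked by linear programming.

\begin{theo}[Main]\label{main}
{\sc Sparse Market} is \emph{PPAD}-complete. It remains so for $9$-bounded markets in which every
trader owns one good and wants two.
\end{theo}

Membership follows from Theorem \ref{member}. Sections \ref{inv}--\ref{correct} prove hardness.

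\section{An Inverter with Bounded Slopes}\label{inv}

All of our traders have utilities of one form. An \emph{inverter} with \emph{output} $G_a$,
\emph{input} $G_b\ne G_a$ and \emph{quota} $c>0$ is a trader whose utility is
$$u(\xx)=3x_a+9\min(x_b,c)+\max(x_b-c,0).$$

\begin{prope}\label{behave}
If all prices are positive, an optimal bundle $\xx$ of the inverter spends her whole income on
$G_a$ and $G_b$. Moreover:
\begin{enumerate}
\item[\emph{(a)}] if $p_b>3p_a$, then $x_b=0$;
\item[\emph{(b)}] if $p_a<3p_b$, then $x_b\le c$;
\item[\emph{(c)}] if $p_b<3p_a$ and her income is at least $cp_b$, then $x_b\ge c$.
\end{enumerate}
\end{prope}

\begin{proof}
A unit of income yields utility $3/p_a$ when spent on $G_a$. On $G_b$ it yields $9/p_b$ within
the quota and $1/p_b$ beyond it. Any other use yields nothing, which proves the first claim. If
(a) or (b) failed, she would gain by moving a little of her spending from $G_b$ to $G_a$. If (c)
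failed, she would be spending a positive amount on $G_a$, and would gain by moving a little of it
to $G_b$.
\end{proof}

\section{Reduction from {\sc Bimatrix} to {\sc Sparse Market}}

Let $(\bA,\bB)$ be an $n\times n$ game and let $\bJ$ be the $n\times n$ all-ones matrix. Put
$$N=2n,\qquad R=2N^2,\qquad
\bC=\begin{pmatrix}\bJ&(2\bJ-\bA)/6\\[0.5ex](2\bJ-\bB^T)/6&\bJ\end{pmatrix}.$$
The $N\times N$ matrix $\bC$ has unit diagonal, and its two off-diagonal blocks have entries in
$[1/6,1/2]$.

\subsection{Building the Market}

The market $\calM$ has goods $G_0,G_1,\dots,G_N$. For all $i\in\{0\}\cup[N]$ and $j\in[N]$ with
$i\ne j$, it has an inverter $T_{i,j}$ with output $G_i$ and input $G_j$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Trader & Endowment & Quota\\ \hline
\emph{buyer} $T_{i,j}$, $i\ge 1$ & $3C_{i,j}+2/(N-1)$ units of $G_0$ & $C_{i,j}$\\
\emph{seller} $T_{0,j}$ & $R$ units of $G_j$ & $R-\sum_{k\in[N]}C_{k,j}$
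\end{tabular}
\end{center}
All quotas are positive. Since $C_{j,j}=1$, for every $j\in[N]$,
\begin{equation}\label{quotas}
\text{the supply of $G_j$ is $R$, and the quotas of the traders with input $G_j$ sum to $R-1$.}
\end{equation}

The market is $2$-linear and $9$-bounded, and each trader owns one good and wants two. In the
economy graph, every buyer points to every seller, and the seller $T_{0,j}$ points to each of the
$N-1\ge 1$ buyers $T_{i,j}$. Hence $\calM$ is strongly connected.

\subsection{From Prices to Mixed Strategies}

Let $\pp$ be an $(N+1)^{-13}$-approximate equilibrium of $\calM$. All prices are positive, since
each good is wanted by some trader, and she would have no optimal bundle if it were free. Scale
$\pp$ so that $p_0=1$, and set
$$z_i=3-p_i,\qquad i\in[N].$$
Split $\zz$ into its first half $\xx'$ and its second half $\yy'$, and let $X$ and $Y$ be the sums
of their entries. Both $\calM$ and these quantities are computable in polynomial time, so
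the hardness part of Theorem \ref{main} follows from Theorem \ref{nash} and the next statement.

\begin{theo}\label{decode}
We have $X,Y>0$, and $(\xx,\yy)=(\xx'/X,\ \yy'/Y)$ is an $n^{-6}$-well-supported Nash equilibrium
of $(\bA,\bB)$.
\end{theo}

\section{Correctness of the Reduction}\label{correct}

Fix optimal bundles that clear the market approximately at $\pp$, and let $d_i$ be the total
amount of $G_i$ in them. Put $\delta=n^{-6}/48$. For every $i\in[N]$,
\begin{equation}\label{clear}
|d_i-R|\le\frac{2N^2}{(N+1)^{13}}\le\frac{2}{3^5(2n)^6}\le\frac{\delta}{3}<1.
\end{equation}

\subsection{The Range of the Prices}

\begin{lemm}\label{range}
$1<p_i\le 3$ for all $i\in[N]$.
\end{lemm}

\begin{proof}
Suppose that $p_i>3$. The seller $T_{0,i}$ keeps none of $G_i$ by Property \ref{behave}(a), and no
other seller wants it. The incomes of all the buyers sum to at most $3N(N-1)+2N\le 3N^2$. Thus
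$d_i\le N^2\le R-1$, contrary to (\ref{clear}). So all prices are at most $3$, and in particular
every trader can afford her quota.

Now let $G_i$ be the cheapest of $G_1,\dots,G_N$, and suppose that $p_i\le 1$. Then no good,
including $G_0$, is cheaper than $G_i$. By Property \ref{behave}(c) and (\ref{quotas}), the traders
with input $G_i$ take at least $R-1$ units of it. By Property \ref{behave}(b), each of the $N-1$
buyers $T_{i,j}$ with output $G_i$ spends at most $3C_{i,j}$ on $G_j$, and hence at least
$2/(N-1)$ on $G_i$. Thus $d_i\ge R-1+2/p_i\ge R+1$, again contrary to (\ref{clear}).
\end{proof}

\subsection{The Relation between $d_i$ and $(\bC\zz)_i$}

\begin{lemm}\label{comp}
For all $i\in[N]$ we have $z_i\ge 0$ and $(\bC\zz)_i\ge 1-\delta$. If $z_i>0$, then also
$(\bC\zz)_i\le 1+\delta$.
\end{lemm}

\begin{proof}
By Lemma \ref{range}, $z_i\ge 0$, every trader can afford her quota, and the ratio of any two of
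$p_1,\dots,p_N$ is less than $3$. Apply Property \ref{behave}(b) and (c). Each buyer $T_{i,j}$
takes exactly her quota of $G_j$, which leaves her $C_{i,j}z_j+2/(N-1)$ to spend on $G_i$. The
seller $T_{0,i}$ takes her quota less some amount $s_i\ge 0$, where $s_i=0$ if $p_i<3$, that is,
if $z_i>0$. By (\ref{quotas}),
$$d_i=(R-1-s_i)+\frac{1}{p_i}\Big(2+\sum_{j\in[N]\setminus\{i\}}C_{i,j}z_j\Big).$$
Since $2-p_i=z_i-1$ and $C_{i,i}=1$, this rearranges to
\begin{equation}\label{identity}
(\bC\zz)_i-1=p_i(d_i-R)+p_is_i.
\end{equation}
The lemma follows because $|p_i(d_i-R)|\le\delta$ by (\ref{clear}).
\end{proof}

\subsection{Proof of Theorem \ref{decode}}

\begin{proof}
By the definition of $\bC$, for $i\in[n]$,
$$(\bC\zz)_i=X+\frac{2Y-(\bA\yy')_i}{6}\in\Big[X,\ X+\frac Y2\Big],\qquad
(\bC\zz)_{n+i}=Y+\frac{2X-(\bB^T\xx')_i}{6}\in\Big[Y,\ Y+\frac X2\Big].$$
We use Lemma \ref{comp} throughout. Either $Y=0$, or some $y_i'$ is positive and
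$Y\le(\bC\zz)_{n+i}\le 1+\delta$. In both cases
$$X\ge(\bC\zz)_1-Y/2\ge(1-\delta)-(1+\delta)/2\ge 1/4.$$
Symmetrically, $Y\ge 1/4$. So $\xx$ and $\yy$ are probability vectors. If $x_i>0$, then for
every $j\in[n]$,
$$(\bA\yy)_j-(\bA\yy)_i=\frac{6}{Y}\big((\bC\zz)_i-(\bC\zz)_j\big)\le 24\cdot 2\delta=n^{-6}.$$
The same computation on the last $n$ rows of $\bC$ gives the condition for the second player.
\end{proof}

\begin{rema}
It is noted in \cite{CDDT} that any constant above $1$ can replace the bound $27$. Our proof gives
this as well. Fix a rational $\beta\in(1,3]$ and let $\gamma=(\beta-1)/2$. Use the slopes
$1,\beta,\beta^2$ in place of $1,3,9$, give each buyer $\beta C_{i,j}+(1+\gamma)/(N-1)$ units of
$G_0$, and put $z_i=(\beta-p_i)/\gamma$. Property \ref{behave} holds with $\beta$ in place of $3$.
Once $n$ exceeds a constant, the first bound in (\ref{clear}) is at most $\gamma\delta/\beta$.
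The two cases of Lemma \ref{range} lead to $d_i\le N^2$ and $d_i\ge R+\gamma$, so
$1<p_i\le\beta$. The left side of (\ref{identity}) is multiplied by $\gamma$, and Lemma
\ref{comp} and Theorem \ref{decode} follow unchanged. Smaller games are solved directly.
\end{rema}

\appendix
\section{Proof of Theorem \ref{member}}\label{app}

We write down a piecewise-linear map and show that each of its fixed points gives an exact
equilibrium. Theorem \ref{member} then follows from a general form of Brouwer's theorem.

\begin{theo}[Etessami-Yannakakis {\cite[Theorems 5.2 and 5.4]{EY}}]\label{fixp}
Let $F$ map a box with rational endpoints into itself, and be given by a circuit with rational
constants and with gates $+$, $-$, $\max$, $\min$ and multiplication by a rational constant. Then
$F$ has a rational fixed point of polynomial bit length, and finding one is in \emph{PPAD}.
\end{theo}

\begin{proof}[Proof of Theorem \ref{member}]
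If no good is wanted by anyone, every price vector is an equilibrium. Otherwise, a good that nobody
wants can be priced at $0$ and left with its owners, and deleting it does not change the economy
graph. So assume that every good is wanted.

\medskip\noindent\textbf{The map.}
Let $W_j=\sum_i w_{i,j}$. A \emph{segment} $s$ of $T_i$ for $G_j$ is a linear piece of a nonzero
$r_{i,j}$. Let $\theta_s\in[1,\alpha]$ be its slope and $\ell_s$ its length, where the last,
unbounded piece is assigned $\ell_s=W_j+1$. Let $K\ge\alpha$ be the least integer such that
$Kw_{i,j}\ge\alpha\sum_s\ell_s$ whenever $w_{i,j}>0$, the sum being over all segments. Let
$P=K^m+1$, a number of polynomial bit length.

The variables are a price $p_j\in[1,P]$ for each good, a multiplier $\lambda_i\in[0,P]$ for each
trader, and an amount $q_s\in[0,\ell_sP]$ spent on each segment. Define the unspent incomes and the
excess spending by
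$$U_i=\ww_i\cdot\pp-\sum_{s\text{ of }T_i}q_s,\qquad E_j=\sum_{s\text{ for }G_j}q_s-W_jp_j,
\qquad\text{so that}\qquad\sum_iU_i+\sum_jE_j=0.$$
Write $[t]_a^b=\max(a,\min(t,b))$. With $s$ ranging over the segments of $T_i$ for $G_j$, the map is
$$q_s\mapsto\big[q_s+\theta_s\lambda_i-p_j\big]_0^{\ell_sp_j},\qquad
\lambda_i\mapsto\big[\lambda_i+U_i\big]_0^P,\qquad
p_j\mapsto\big[p_j+E_j\big]_1^P.$$
Theorem \ref{fixp} applies to it. At a fixed point we have $q_s\le\ell_sp_j$, and:
\begin{enumerate}
\item[(F1)] if $q_s>0$ then $\theta_s\lambda_i\ge p_j$, and if $q_s<\ell_sp_j$ then
$\theta_s\lambda_i\le p_j$;
\item[(F2)] if $E_j>0$ then $p_j=P$, and if $E_j<0$ then $p_j=1$;
\item[(F3)] $U_i\ge 0$, with equality if $\lambda_i<P$.
\end{enumerate}
For the inequality in (F3), note that $U_i<0$ would force $\lambda_i=0$. Then $T_i$ would spend
nothing by (F1), giving $U_i\ge 0$.

\medskip\noindent\textbf{The market clears.}
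We first record two bounds.
\begin{enumerate}
\item[(i)] \emph{If $T_i$ wants $G_j$ and $p_j<P$, then $\lambda_i\le p_j$.} Indeed, $E_j\le 0$ by
(F2), so her last segment for $G_j$ has $q_s\le W_jp_j<\ell_sp_j$. Now use (F1) and $\theta_s\ge 1$.
\item[(ii)] \emph{If $T_i$ owns $G_j$ and $\lambda_i<P$, then $p_j\le K\lambda_i$.} Indeed, each of
her segments has $q_s\le\ell_s\alpha\lambda_i$ by (F1), and $U_i=0$ by (F3). So
$w_{i,j}p_j\le\ww_i\cdot\pp\le\alpha\lambda_i\sum_s\ell_s\le Kw_{i,j}\lambda_i$.
\end{enumerate}
Suppose that some $E_k$ is negative. Then $p_k=1$, so by (i) a trader who wants $G_k$ has
multiplier at most $1$. Every trader can be reached from her along at most $m-1$ edges of the
economy graph. Applying (ii) and then (i) along each edge shows, by induction, that a trader at
distance $t\le m-1$ has multiplier at most $K^t$. Hence all $\lambda_i\le K^{m-1}$, and all $U_i$
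vanish by (F3). The $E_j$ then sum to zero, so some $E_j$ is positive. For this good, $p_j=P$ and
some segment has $q_s>0$, so (F1) gives $P\le\alpha K^{m-1}\le K^m$, a contradiction.

Thus all $E_j$ and $U_i$ are nonnegative, and since they sum to zero, they all vanish. Let
$x_{i,j}$ be the sum of $q_s/p_j$ over the segments of $T_i$ for $G_j$. Then every good clears
exactly, each bundle $\xx_i$ costs exactly $\ww_i\cdot\pp$, and every last segment has
$q_s<\ell_sp_j$.

\medskip\noindent\textbf{The bundles are optimal.}
The concave function $t\mapsto\lambda_ir_{i,j}(t)-p_jt$ has slope $\theta_s\lambda_i-p_j$ on
segment $s$. By (F1), the segments where this slope is positive are bought in full, those where it
is negative are not bought at all, and it is not positive on the last segment. So $x_{i,j}$
maximizes the function over $t\ge 0$. This is also true when $r_{i,j}$ is zero, as then
$x_{i,j}=0$. Summing over $j$, every bundle $\yy$ that $T_i$ can afford satisfies
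$$\lambda_i\big(u_i(\yy)-u_i(\xx_i)\big)\le\pp\cdot\yy-\pp\cdot\xx_i\le 0.$$
If $\lambda_i>0$, this shows that $\xx_i$ is optimal. If $\lambda_i=0$, then $\xx_i=\mathbf{0}$ by
(F1), so her income is zero and she can afford no other bundle. Hence $\pp$ is an exact equilibrium.
\end{proof}

\end{document}
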